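# A Small-Minor Approach to the Second Homology of Graph Configuration Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the space of collision-free placements of $n$ indistinguishable robots on a graph $G$. An and Knudsen proved that, when $G$ is planar, the second homology of this space is generated by products of one-dimensional motions and by one further class, carried by the theta graph with four edges. They showed that this fails for non-planar graphs and asked which extra generators are needed.

We answer this question. Exactly four more graphs are needed, however large $n$ is: $K_{3,4}$ and three graphs obtained from it by splitting vertices. We also determine the quotient of the second homology by the product classes, for every $n\ge3$, from the two-robot quotient and an explicit count over pairs of vertices. The main step shows that the behaviour of a homology class at an edge is reproduced by small topological minors and a two-robot class, after which the edge can be contracted.

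**Keywords:** graph configuration spaces, graph braid groups, topological minors, irrelevant edges

## 1 Introduction

In the configuration space $\mathrm{UConf}_n(G)$ of a graph $G$, a point is a placement of $n$ indistinguishable robots at distinct points of $G$, and a path is a collision-free schedule. These spaces arose in motion planning [1, 9]. Their fundamental groups are the graph braid groups, and their homology is also used to study quantum statistics on networks [13]. A basic problem is to find a list of small graphs whose motions generate the homology for all $G$ and $n$, up to parking further robots on edges. In degree one, two motions suffice: one robot travels around a circuit, or two robots trade places on a star with three legs [12, 3].

This paper concerns degree two. Running two of the above motions in disjoint parts of $G$ gives a *toric* class. There is also a non-toric *theta* class, in which three robots move on the graph $\Theta_4$ with two vertices and four parallel edges [7, 17]. An and Knudsen [5] proved that toric and theta classes generate the second homology when $G$ is planar, and gave a non-planar graph for which they do not. They asked what must be added to remove the planarity assumption [5, Section 1.1, Question 4]. To our knowledge, no answer has appeared. Their question also has a part about higher degrees, which we do not address.

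**Contributions and Techniques.** We determine the missing generators, and we then measure how far the toric classes are from generating.

Our strategy has a parallel in the work of Eiben, Ganian, Kanj and Sridharan on sliding robots [8]. They represent a schedule by a small rooted topological minor. They also find an irrelevant edge by listing the small patterns through which a solution can interact with one part of the graph, securing a realization of each, and then contracting. We carry the small-minor viewpoint over from single schedules to two-dimensional families of schedules.

**The generators.** Let $Q_0=K_{3,4}$. For $j=1,2,3$, obtain $Q_j$ by splitting $j$ of its vertices of degree four into two adjacent vertices of degree three, always pairing the four neighbours in the same way. Theorem 12 states that, for every connected graph, the second homology is generated by toric classes, theta classes, and two-robot classes on subdivisions of $Q_0,\dots,Q_3$. None of these four graphs can be omitted (Theorem 13). Since they are non-planar, we recover the theorem of An and Knudsen.

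To prove this, we fix an edge $uv$ and look only at the moments when one robot crosses $u$ while another crosses $v$. We call this part of a class its *slice*. Every slice is matched by toric classes, theta classes and a two-robot class. Once these are subtracted, the edge is irrelevant and we contract it. This reduces the problem to two robots, where a theorem of van der Holst, Norine and Thomas [10] applies.

**The non-toric quotient.** Let $m(u,v)$ be the number of components of the space $G\setminus\{u,v\}$ that are attached to both $u$ and $v$. Theorem 16 states that, for $n\ge3$, the second homology modulo toric classes is the direct sum of the corresponding group for two robots and a free abelian group of rank
$$\kappa(G)=\sum_{\{u,v\}}\binom{m(u,v)-1}{3}.$$
For planar graphs the first summand vanishes, so $\kappa(G)$ is exactly the number of theta classes that are needed.

**Related Work.** Ko and Park [12] computed the first homology. We use the chain model of Świątkowski [16], in the form given by An, Drummond-Cole and Knudsen [3, 4], who also introduced the map associated with an edge contraction.

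For two robots, Barnett and Farber [6] treated planar graphs. Van der Holst, Norine and Thomas [10] treated all graphs and discovered the *quad* classes. The two-robot generators in our list are theirs; we show that four shapes of quad suffice and that additional robots require nothing beyond toric and theta classes. Contraction arguments for two robots also occur in their work.

Knudsen and Ramos [11] conjectured that some finite list of generators exists for each degree and each number of robots, and proved this for cographs. Proudfoot and Ramos [15] proved finite generation for graphs of bounded first Betti number. A proposed approach through a categorical graph minor theorem [14] has recently been ruled out [18]. These works concern the existence of a list, whereas we identify it in degree two. In general the homology is much less tame, and torsion of every finite order occurs [2].

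## 2 Terminology and Problem Definition

**Graphs.** Graphs are finite and may have loops and parallel edges. The graph $G$ is always connected and has at least one edge. Every edge consists of two *half-edges*, and the degree of a vertex counts half-edges. We say *circuit* for a cycle in the sense of graph theory and reserve the word *cycle* for homology. Coefficients are integers.

**The chain complex.** Let $R$ be the polynomial ring with one variable $x_f$ for each edge $f$. For a half-edge $h$ of $f$, put $x_h=x_f$. For a vertex $v$, let $L_v$ be the group of integer combinations of half-edges at $v$ whose coefficients sum to zero. Define
$$S(G)=R\otimes\bigotimes_{v}(\mathbb Z\oplus L_v).$$
An $i$-chain is an $R$-combination of products $\alpha_1\cdots\alpha_i$, where the factors lie in groups $L_v$ at distinct vertices and anticommute. The differential $\partial$ is $R$-linear, satisfies the graded Leibniz rule, and has $\partial(h-h')=x_h-x_{h'}$.

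Each variable and each factor $\alpha_j$ has *weight* one, and all chains below are homogeneous in weight. A variable stands for a robot parked on an edge, and $h-h'$ stands for a robot passing through a vertex. A chain *uses* $v$ if one of its terms has a factor in $L_v$. Two chains can be multiplied if no vertex is used by both.

**Proposition 1** ([16]; [4, Theorem 2.10]; [3, Proposition 4.9]). *The weight-$n$ homology of $S(G)$ is isomorphic to $H_*(\mathrm{UConf}_n(G))$. The isomorphism is natural with respect to subgraphs and subdivisions, and $x_f$ acts by adding a robot to $f$.*

Our problem is to find generators for the $R$-module of 2-cycles of $S(G)$ modulo boundaries.

Let $R_0\subseteq R$ be the subring generated by the differences $x_f-x_g$. For any edge $e$ we have $R=R_0[x_e]$, and $\partial$ is defined over $R_0$. This gives the following standard fact.

**Observation 2.** *Every cycle can be written uniquely as $\sum_k x_e^kz_k$, where each $z_k$ is a cycle with coefficients in $R_0$.*

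**Toric cycles.** We identify an oriented edge with its tail half minus its head half, and an oriented path or circuit with the sum of its edges. The 1-cycles of weight one are then the *circulations*, that is, the integer combinations of circuits. We write $C_v\in L_v$ for the component of a circulation $C$ at $v$.

For $\alpha,\beta\in L_v$, put
$$Y(\alpha,\beta)=(\partial\alpha)\beta-(\partial\beta)\alpha .$$
This is a 1-cycle, bilinear and alternating in $\alpha$ and $\beta$. It is an integer combination of *star cycles* $Y(h_1-h_3,h_2-h_3)$, where $h_1,h_2,h_3$ are distinct half-edges at $v$.

A *toric cycle* is a product of two cycles that use disjoint vertex sets, each of which is a circuit or a star cycle. Let $T(G)$ be the $R$-module generated by the toric cycles and the boundaries of 3-chains. We write $z\equiv z'$ if $z-z'\in T(G)$.

**Lemma 3.** *If $c$ and $c'$ are 1-cycles and no vertex is used by both, then $cc'\in T(G)$.*

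*Proof.* Let $U$ be the set of vertices used by $c$, and let $V=\bigoplus_{v\in U}L_v$. The group $\partial V$ is spanned by differences of variables. A spanning forest of these differences gives elements $\alpha_1,\dots,\alpha_r\in V$ of the form $h-h'$ whose images form a basis of $\partial V$ and extend to a system of polynomial generators of $R$. The kernel of $\partial$ on $V$ consists of the circulations inside $U$.

Hence $c$ is an $R$-combination of circuits inside $U$ plus a chain $\sum p_i\alpha_i$ with $\sum p_i\,\partial\alpha_i=0$. By exactness of the Koszul complex, the latter chain is an $R$-combination of the elements $(\partial\alpha_i)\alpha_j-(\partial\alpha_j)\alpha_i$. Such an element is $Y(\alpha_i,\alpha_j)$ if $\alpha_i$ and $\alpha_j$ lie at the same vertex, and $\partial(\alpha_i\alpha_j)$ otherwise.

So $c$ is an $R$-combination of circuits and star cycles inside $U$, plus $\partial b$ for a chain $b$ that uses only $U$. The same holds for $c'$. Since $(\partial b)c'=\partial(bc')$, the lemma follows. ∎

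**Theta cycles.** Let $u$ be a vertex and let $C^1,C^2,C^3$ be circulations. Put $\alpha_i=C^i_u$ and $\pi_i=C^i-\alpha_i$, and define
$$\theta_u(C^1,C^2,C^3)=Y(\alpha_1,\alpha_2)\pi_3+Y(\alpha_2,\alpha_3)\pi_1+Y(\alpha_3,\alpha_1)\pi_2 .$$
This is trilinear and alternating, and it has weight three. It is a 2-cycle because $\partial\pi_i=-\partial\alpha_i$.

**Lemma 4.**

1. *Modulo $T(G)$, the cycle $\theta_u(C^1,C^2,C^3)$ depends only on $\alpha_1,\alpha_2,\alpha_3$. It lies in $T(G)$ if these are linearly dependent.*
2. *The sum $\sum_u\theta_u(C^1,C^2,C^3)$ over all vertices is a boundary.*

*Proof.* (1) If $\alpha_3=0$, then $\theta_u=Y(\alpha_1,\alpha_2)C^3$, which lies in $T(G)$ by Lemma 3. Trilinearity gives the first assertion. If the $\alpha_i$ are dependent, a unimodular change of $C^1,C^2,C^3$ makes $\alpha_3=0$ and changes $\theta_u$ only by a sign.

(2) Let $b=\sum C^1_rC^2_sC^3_t$, summed over ordered triples of distinct vertices. Since $\sum_r\partial C^1_r=0$, differentiating the first factor contributes
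$$-\sum_{s\ne t}(\partial C^1_s+\partial C^1_t)\,C^2_sC^3_t=-\sum_u(\partial\alpha_1)(\alpha_2\pi_3-\alpha_3\pi_2),$$
where $\alpha_i$ and $\pi_i$ are taken at $u$. These are the terms of $-\sum_u\theta_u$ that contain $\partial\alpha_1$. By cyclic symmetry, $\partial b=-\sum_u\theta_u$. ∎

If $P_1,\dots,P_4$ are internally disjoint $u$–$v$ paths, we call $\theta_u(P_1-P_4,P_2-P_4,P_3-P_4)$ a *theta cycle*. Up to sign, it represents the theta class of [5] on this subdivision of $\Theta_4$. Permuting the paths changes only its sign. By Lemma 4, exchanging $u$ and $v$ changes only its sign modulo $T(G)$.

**Two robots and quads.** Regard a half-edge as its edge, oriented away from its vertex. For a simple graph, reading off coefficients identifies the 2-cycles of weight two with the *skew-symmetric 2-cycles* of [10]. These are the integer functions $z(f,g)$ on pairs of oriented edges such that:

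- $z(f,g)=-z(g,f)$;
- each $z(f,\cdot)$ is a circulation; and
- $z(f,g)=0$ whenever $f$ and $g$ share a vertex.

For paths or circulations $P$ and $P'$, put $(P\wedge P')(f,g)=P(f)P'(g)-P'(f)P(g)$. The toric cycles of weight two are the functions $C\wedge C'$ for disjoint circuits $C$ and $C'$.

A *quad* is a subgraph formed by three internally disjoint paths $P_1,P_2,P_3$ between two vertices and three internally disjoint paths $P'_1,P'_2,P'_3$ between two other vertices, such that $P_i\cap P'_j$ is empty for $i\neq j$ and is a non-empty path for $i=j$.

**Proposition 5** (van der Holst, Norine and Thomas [10]). *Every skew-symmetric 2-cycle on a simple graph is an integer combination of cycles $C\wedge C'$, with $C$ and $C'$ disjoint circuits, and of skew-symmetric 2-cycles that are each supported on a quad.*

Let $K_{3,4}$ have sides $\{p_1,p_2,p_3\}$ and $\{a,b,c,d\}$. A *pairing* is a partition $st|s't'$ of $\{a,b,c,d\}$ into two pairs. To *split* $p_i$ along this pairing is to replace it by adjacent vertices $p_i'$ and $p_i''$, with $p_i'$ joined to $s,t$ and $p_i''$ joined to $s',t'$.

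A *split $K_{3,4}$* is obtained by splitting some of the $p_i$ (possibly none), each along some pairing. Every quad is a subdivision of such a graph. We write $X_i$ for the set of one or two vertices that stands for $p_i$. The graph $Q_j$ is obtained by splitting $p_1,\dots,p_j$ along $ab|cd$.

Set $\varepsilon_{12}=\varepsilon_{23}=\varepsilon_{31}=1$ and $\varepsilon_{ji}=-\varepsilon_{ij}$. Given a split $K_{3,4}$ and any pairing $st|s't'$, let $P_i$ be the $s$–$t$ path through $X_i$, and let $P_i'$ be the $s'$–$t'$ path through $X_i$. The corresponding *quad cycle* is
$$q_{st|s't'}=\sum_{i\ne j}\varepsilon_{ij}\,P_i\wedge P'_j .$$
It is a skew-symmetric 2-cycle, since $P_i$ and $P_j'$ are disjoint for $i\ne j$, and $\sum_i\varepsilon_{ij}P_i$ and $\sum_j\varepsilon_{ij}P'_j$ are circulations.

## 3 Generators for the Second Homology of Arbitrary Graphs

Let $M(G)$ be the $R$-module generated by $T(G)$, the theta cycles, and all 2-cycles of weight two. We proceed in three steps.

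(i) We show that the slice of any 2-cycle at an edge is also the slice of an element of $M(G)$.

(ii) We show that a cycle with zero slice survives the contraction of that edge. By induction, $M(G)$ contains every 2-cycle.

(iii) We reduce the cycles of weight two to the graphs $Q_0,\dots,Q_3$.

### 3.1 Succinct Representation of a Slice

Fix distinct vertices $u$ and $v$. A *bridge* is a component of the space $G\setminus\{u,v\}$. Each open edge lies in one bridge, and each bridge is attached to $u$, to $v$, or to both.

Let $\bar R$ be the polynomial ring with one variable $t_B$ for each bridge $B$. Let $\rho\colon R\to\bar R$ send each edge variable to the variable of its bridge. The kernel of $\rho$ is generated by the elements $\partial\gamma$ with $\gamma\in L_s$ and $s\notin\{u,v\}$.

The *slice* of a 2-chain $z$ is the element
$$\sigma(z)\in L_u\otimes L_v\otimes\bar R$$
obtained by applying $\rho$ to the terms of $z$ that use both $u$ and $v$. When working with slices, we also write $\partial$ for $\rho\circ\partial$.

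**Observation 6.** *Boundaries have zero slice. For a 2-cycle $z$:*

1. *$(\partial\otimes1)\sigma(z)=0$ and $(1\otimes\partial)\sigma(z)=0$;*
2. *if $\sigma(z)=0$, then $z$ is homologous to a cycle in which no term uses both $u$ and $v$.*

*Proof.* Let $\alpha\in L_u$, $\beta\in L_v$ and $\gamma\in L_s$ with $s\notin\{u,v\}$. The only term of $\partial(\gamma\alpha\beta)$ that uses both $u$ and $v$ is $(\partial\gamma)\alpha\beta$. Together with the description of $\ker\rho$, this proves the first sentence and (2). For (1), apply $\rho$ to the terms of $\partial z=0$ that use $v$, and to those that use $u$. ∎

Let $I_u\subseteq L_u$ be spanned by the differences $\alpha=h-h'$ of half-edges at $u$ that lie in a common bridge. For each such $\alpha$ there is a circuit $C_\alpha$ that avoids $v$ and has component $\alpha$ at $u$. Define $I_v$ and $C_\beta$ symmetrically.

**Lemma 7.** *Suppose that $u$ and $v$ are joined by an edge $e$. For every 2-cycle $z$ there is $z^*\in M(G)$ with $\sigma(z^*)=\sigma(z)$.*

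*Proof.* Let $n$ be the weight of $z$, and let $h_e$ and $g_e$ be the halves of $e$ at $u$ and $v$. The edge $e$ is a bridge by itself. Write $y$ for its variable, and put $\tau_B=t_B-y$ for every other bridge $B$. Then $\bar R$ is the polynomial ring in $y$ and the $\tau_B$.

For each bridge $B\ne e$ attached to $u$, choose a half-edge $h_B$ of $B$ at $u$ and put $\xi_B=h_B-h_e$. Define $\eta_B=g_B-g_e$ at $v$ in the same way. Then
$$L_u=I_u\oplus\langle\xi_B\rangle,\qquad L_v=I_v\oplus\langle\eta_B\rangle .$$
In $\bar R$ we have $\partial I_u=\partial I_v=0$ and $\partial\xi_B=\partial\eta_B=\tau_B$. Split $\sigma(z)$ accordingly into four components
$$\sigma_{\xi I},\qquad\sigma_{I\eta},\qquad\sigma_{\xi\eta},\qquad\sigma_{II}.$$
Each of them satisfies both equations of Observation 6(1).

Call an element *realized* if it is the slice of an $R$-combination of toric and theta cycles. The realized elements form an $\bar R$-module.

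*The mixed components.* By exactness of the Koszul complex, $\sigma_{\xi I}$ is an $\bar R$-combination of elements $(\tau_A\xi_B-\tau_B\xi_A)\otimes\beta$, where $\beta\in I_v$ is a difference of two half-edges in one bridge. Such an element is the slice of the toric cycle $Y(\xi_A,\xi_B)\,C_\beta$. So $\sigma_{\xi I}$ is realized, and by symmetry so is $\sigma_{I\eta}$.

*The component $\sigma_{\xi\eta}$.* Grade by monomials in $y$ and the $\tau_B$, giving $\xi_B$ and $\eta_B$ the degree $\tau_B$. Both equations are homogeneous, so we may treat one monomial $\omega$ at a time. The part of degree $\omega$ has the form
$$\sum_{\tau_A\tau_B\mid\omega}k_{AB}\,\frac{\omega}{\tau_A\tau_B}\;\xi_A\otimes\eta_B .$$
The equations say that the integer matrix $(k_{AB})$ has zero row and column sums.

Consider the following bipartite graph. Its two sides consist of the bridges attached to $u$, respectively $v$, whose variable $\tau$ divides $\omega$. Its edges are the pairs $AB$ with $\tau_A\tau_B\mid\omega$. Then $k$ is a circulation in this graph, and hence an integer combination of induced circuits. A pair from opposite sides can be non-adjacent only if it consists of two copies of the same bridge. So every induced circuit has length four or six.

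- Consider a circuit of length four, on $A,A'$ and $B,B'$. The product $\tau_A\tau_{A'}\tau_B\tau_{B'}$ divides $\omega$, because a bridge that occurs on both sides is joined to its own copy. The corresponding element is therefore a multiple of the slice of $Y(\xi_A,\xi_{A'})\,Y(\eta_B,\eta_{B'})$.
- An induced circuit of length six has the same three bridges on both sides; call them $1,2,3$. The corresponding element is a multiple of
$$\sum_{\{i,j,l\}=\{1,2,3\}}\varepsilon_{ij}\,\tau_l\,\xi_i\otimes\eta_j .$$
Let $P_i$ be a $u$–$v$ path through bridge $i$ that begins and ends with the chosen half-edges. The theta cycle $\theta_u(P_1-e,P_2-e,P_3-e)$ has the negative of this sum as its slice.

Hence $\sigma_{\xi\eta}$ is realized.

*The component $\sigma_{II}$.* Let $\alpha\in I_u$ and $\beta\in I_v$ each be a difference of two half-edges in one bridge, and let $B\ne e$ be any bridge. If $B$ is attached to $u$, then $\tau_B\,\alpha\otimes\beta$ is the slice of $Y(\xi_B,\alpha)\,C_\beta$. Otherwise $B$ is attached to $v$, and it is the slice of $C_\alpha\,Y(\eta_B,\beta)$. Thus, modulo realized elements, $\sigma_{II}$ equals $y^{n-2}c$ for some $c\in I_u\otimes I_v$.

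After subtracting an element of $M(G)$, we may therefore assume that $\sigma(z)=y^{n-2}c$. Write $z=\sum_kx_e^kz_k$ as in Observation 2. The coefficients of each $\sigma(z_k)$ are polynomials in the $\tau_B$ alone, so comparing powers of $y$ gives $\sigma(z_{n-2})=c$. The cycle $z_{n-2}$ has weight two. Hence $x_e^{n-2}z_{n-2}$ lies in $M(G)$ and has the same slice as $z$. ∎

### 3.2 Contracting an Irrelevant Edge

Let $e=uv$ be a non-loop edge whose ends both have degree at least two, and let $w$ be the vertex of $G/e$ that it becomes. For a half-edge $k$ at $w$, put $\tilde k=k-h_e$ if $k$ lies at $u$ in $G$, and $\tilde k=k-g_e$ if it lies at $v$.

Following [3], define $\mu\colon S(G/e)\to S(G)$ multiplicatively. It fixes the variables and the groups $L_s$ for $s\ne w$, and it sends $k-k'\in L_w$ to $\tilde k-\tilde k'$. This is an injective chain map. It sends a circulation of $G/e$ to the unique circulation of $G$ that agrees with it outside $e$.

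**Lemma 8.** *If $z$ is a 2-cycle of $G$ with $\sigma(z)=0$, then $z$ is homologous to $\mu(z')$ for a 2-cycle $z'$ of $G/e$.*

*Proof.* Let $L_u'\subseteq L_u$ consist of the elements that do not involve $h_e$. Choose another half-edge $h$ at $u$ and put $\xi=h-h_e$, so that $L_u=L'_u\oplus\mathbb Z\xi$. Define $L_v'$ and $\eta$ in the same way. Let $S'$ consist of the chains that use neither $u$ nor $v$, and put
$$K_0=\big(\mathbb Z\oplus L'_u\oplus L'_v\oplus\mathbb Z(\xi-\eta)\big)S',$$
$$K_1=\big(\mathbb Z\xi\oplus L'_u\eta\oplus\xi L'_v\oplus\mathbb Z\xi\eta\big)S'.$$
The image of $\mu$ is the part of $K_0$ that is free of $x_e$. The sum $K=K_0\oplus K_1$ is a subcomplex, and it contains every chain in which no term uses both $u$ and $v$. By Observation 6(2), we may assume that $z\in K$.

Write $\partial=\partial_0+x_e\partial_1$, where $\partial_0$ and $\partial_1$ preserve the degree in $x_e$. For $\alpha\in L_u'$ and $\beta\in L_v'$ we have
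$$\partial_1\xi=-1,\qquad\partial_1(\alpha\eta)=\alpha,\qquad\partial_1(\xi\beta)=-\beta,\qquad\partial_1(\xi\eta)=\xi-\eta .$$
Moreover, $\partial_1$ vanishes on $K_0$. So it maps $K_1$ bijectively onto $K_0$.

Let $x_e^jz_j$ be the part of $z$ of highest degree in $x_e$, where $z_j$ is free of $x_e$. The coefficient of $x_e^{j+1}$ in $\partial z$ is $\partial_1z_j$. It vanishes, so $z_j\in K_0$. If $j>0$, write $z_j=\partial_1b$ with $b\in K_1$ free of $x_e$. Then $z-\partial(x_e^{j-1}b)$ lies in $K$ and has smaller degree in $x_e$.

Repeating this step, we reach $j=0$, and then $z=\mu(z')$ for some chain $z'$. Since $\mu$ is an injective chain map, $z'$ is a cycle. ∎

**Lemma 9.** $\mu(M(G/e))\subseteq M(G)$.

*Proof.* The map $\mu$ preserves boundaries and weights. By Lemma 3, it sends toric cycles into $T(G)$.

It remains to consider a theta cycle $\theta_s(C^1,C^2,C^3)$. By exchanging the two branch vertices if necessary, we may assume that $s\ne w$. Its image is then $\theta_s(\mu C^1,\mu C^2,\mu C^3)$.

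The four paths lift to four internally disjoint paths with common ends in $G$, unless $w$ is the other branch vertex and two of the paths arrive at each end of $e$. If they lift, the image is a theta cycle. In the exceptional case, the circulations $\mu C^i$ lie in a subgraph in which every vertex $t\ne s$ has degree at most three. Their components at such a vertex are linearly dependent, so Lemma 4 gives $\theta_s\equiv-\sum_{t\ne s}\theta_t\equiv0$. ∎

**Theorem 10.** *Every 2-cycle of $G$ lies in $M(G)$.*

*Proof.* We use induction on the number of edges. If at most one vertex has degree at least two, there are no non-zero 2-chains. Otherwise, since $G$ is connected, some non-loop edge $e$ has two such ends.

Let $z$ be a 2-cycle. By Lemma 7, we may subtract an element of $M(G)$ and assume that its slice at $e$ is zero. By Lemma 8, $z$ is then homologous to $\mu(z')$ for a 2-cycle $z'$ of $G/e$. By induction $z'\in M(G/e)$, and Lemma 9 gives $z\in M(G)$. ∎

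### 3.3 From Quads to Four Graphs

In a split $K_{3,4}$, let $f_{si}$ be the edge directed from $s\in\{a,b,c,d\}$ to $X_i$.

**Lemma 11.** *In a split $K_{3,4}$, the cycles of weight two are generated by the toric cycles and any two of the three quad cycles. If some $p_i$ is split along a pairing, then the quad cycle of that pairing is a combination of toric cycles.*

*Proof.* Let $z$ be a skew-symmetric 2-cycle. We first arrange that
$$z(f_{si},f_{ti})=0\quad\text{for all }s,t,i.\tag{$*$}$$
This is automatic if $p_i$ is not split. Suppose that it is split along $st|s't'$. The circulation $z(f_{si},\cdot)$ avoids $p_i'$, so it has opposite values on $f_{s'i}$ and $f_{t'i}$. The same holds for $t$ in place of $s$, and with the two pairs exchanged. So the single number $z(f_{si},f_{s'i})$ determines all the values in $(*)$ with this index $i$.

Take the paths of this pairing, and let $\{i,j,l\}=\{1,2,3\}$. The circuits $P_i-P_j$ and $P'_i-P'_l$ are disjoint. Subtracting a multiple of their product cancels that number and does not affect the other indices. This establishes $(*)$.

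For $s\ne t$, the matrix $\big(z(f_{si},f_{tj})\big)_{i,j}$ now has zero diagonal. It has zero row and column sums by conservation of flow at $t$ and at $s$. It therefore equals $m_{st}(\varepsilon_{ij})$ for an integer $m_{st}$.

Skew-symmetry gives $m_{st}=m_{ts}$, and conservation across $X_j$ gives $\sum_{t\ne s}m_{st}=0$. These equations imply
$$m_{ab}=m_{cd},\qquad m_{ac}=m_{bd},\qquad m_{ad}=m_{bc},\qquad m_{ab}+m_{ac}+m_{ad}=0 .$$
The edges created by splitting form a forest, and a circulation is determined by its values outside a forest. So $z$ is determined by the triple $(m_{ab},m_{ac},m_{ad})$.

The three quad cycles satisfy $(*)$ and have triples $\pm(0,1,-1)$, $\pm(1,0,-1)$ and $\pm(1,-1,0)$. Any two of these generate all integer triples with sum zero. This proves the first assertion.

For the second, suppose that $p_1$ is split along $st|s't'$. Then $P_1$ and $P_1'$ are disjoint, and
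$$q_{st|s't'}=(P_1-P_2)\wedge(P'_1-P'_3)-(P_1-P_3)\wedge(P'_1-P'_2)$$
is a difference of two toric cycles. The cases of $p_2$ and $p_3$ are symmetric. ∎

**Theorem 12.** *For every connected graph $G$, the $R$-module $\bigoplus_nH_2(\mathrm{UConf}_n(G))$ is generated by the classes of toric cycles, theta cycles, and quad cycles on subgraphs that are subdivisions of $Q_0$, $Q_1$, $Q_2$ or $Q_3$.*

*Proof.* By subdividing, we may assume that $G$ is simple. By Theorem 10, it suffices to treat cycles of weight two. By Proposition 5, it suffices to treat those supported on a subdivision of a split $K_{3,4}$.

If two vertices are split along different pairings, then Lemma 11 shows that all such cycles are combinations of toric cycles. Otherwise the split graph is isomorphic to some $Q_j$, and Lemma 11 expresses them through toric cycles and quad cycles of $Q_j$. ∎

## 4 The Quotient by the Toric Classes

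We first show that the list in Theorem 12 cannot be shortened by dropping one of the new graphs.

**Theorem 13.** *For each $j\in\{0,1,2,3\}$, the conclusion of Theorem 12 fails for $G=Q_j$ if $Q_j$ is removed from the list.*

*Proof.* The graphs $Q_0,\dots,Q_3$ are pairwise non-homeomorphic and have first Betti number six. Every proper subgraph of one of them has smaller first Betti number. So $Q_j$ contains no subdivision of any of the other three. Theta cycles and boundaries have weight at least three. It therefore suffices to find a cycle of weight two in $Q_j$ that is not a combination of toric cycles.

The vertices $a$ and $b$ have the same three neighbours in $Q_j$, so every circuit through $a$ meets every circuit through $b$. Hence every toric cycle of weight two vanishes on the pair $(f_{a1},f_{b2})$. The cycle $q_{ac|bd}$ takes the value $1$ on this pair. ∎

Let $N(G)$ be the module of 2-cycles modulo $T(G)$, and let $N_n(G)$ be its part of weight $n$. Thus $N_n(G)$ is $H_2(\mathrm{UConf}_n(G))$ modulo the toric classes.

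To compute it, we show that the position of a parked robot does not matter in $N(G)$. We then show that a theta class depends only on the bridges that contain its four paths, and that slices detect all the remaining information.

**Lemma 14.** *Every difference $x_f-x_g$ annihilates $N(G)$.*

*Proof.* Since $G$ is connected, it suffices to consider multiplication by $\partial\alpha$ for $\alpha\in L_s$. Write a 2-cycle as $z=z_0+\sum_i\beta_iw_i$, where the $\beta_i$ form a basis of $L_s$ and the chains $z_0$ and $w_i$ do not use $s$. The equation $\partial z=0$ says that each $w_i$ is a cycle and that $\partial z_0=-\sum_i(\partial\beta_i)w_i$. Hence
$$(\partial\alpha)z=\partial(\alpha z_0)+\sum_iY(\alpha,\beta_i)\,w_i ,$$
which lies in $T(G)$ by Lemma 3. ∎

**Lemma 15.** *The subgroup $N_\theta\subseteq N_3(G)$ generated by the theta cycles is free abelian of rank $\kappa(G)$.*

*Proof.* Fix an order on each pair $\{u,v\}$ of distinct vertices. Let $D_{uv}$ be the group of integer combinations, with coefficient sum zero, of the bridges attached to both $u$ and $v$. It has rank $m(u,v)-1$.

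Choose a $u$–$v$ path $P_B$ through each such bridge $B$. The assignment $B\mapsto P_B$ sends $D_{uv}$ to circulations. Applying $\theta_u$ for each pair gives a homomorphism
$$\psi\colon\bigoplus_{\{u,v\}}\Lambda^3D_{uv}\longrightarrow N_\theta .$$
Its source is free of rank $\kappa(G)$. We show that $\psi$ is bijective.

*Surjectivity.* Consider the theta cycle of internally disjoint $u$–$v$ paths $P_1,\dots,P_4$. We claim that replacing $P_1$ by any $u$–$v$ path through the same bridge does not change the class of $\theta_u(P_1-P_4,P_2-P_4,P_3-P_4)$ in $N(G)$.

The two paths differ at $u$ by an element of $I_u$. By Lemma 4(1), the change is therefore congruent to $\theta_u(C,P_2-P_4,P_3-P_4)$ for a circulation $C$ that avoids $v$. The components of these three circulations are dependent at every vertex $t\ne u$. Indeed, at $v$ the first one vanishes, and at any other $t$ the last two span a group of rank at most one. The claim follows from Lemma 4.

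If two of the four paths lie in the same bridge, we replace one by the other and obtain zero. Otherwise we replace the paths one at a time by the chosen paths $P_B$. They remain internally disjoint throughout, and we end in the image of $\psi$.

*Injectivity.* For a 2-cycle $z$ of weight three, take its slice at $(u,v)$ and replace each half-edge and each variable by its bridge. This gives a 3-tensor $\Phi_{uv}(z)$ on the free abelian group generated by the bridges. The two equations of Observation 6(1) say that this tensor is alternating.

The map $\Phi_{uv}$ vanishes on the weight-three part of $T(G)$. To see this, note that boundaries have zero slice and that every toric cycle of weight at most three has a circuit as a factor. If its slice is non-zero, then this circuit passes through one of $u,v$ and avoids the other. Its two half-edges at the first vertex then lie in one bridge, and they cancel.

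The map $\Phi_{uv}$ also vanishes on a theta cycle whose branch vertices are not $\{u,v\}$. In that case one of $u,v$ has degree at most two in the union of the four paths. The corresponding slot of the tensor has rank at most one, which forces an alternating tensor to vanish.

Finally, on the summand $\Lambda^3D_{uv}$, the definition of $\theta_u$ shows that $\Phi_{uv}\circ\psi$ is, up to sign, the antisymmetrization map $\Lambda^3D_{uv}\to D_{uv}^{\otimes3}$. This map is injective, and hence so is $\psi$. ∎

**Theorem 16.** *For every connected graph $G$ and every $n\ge3$,*
$$N_n(G)\cong N_2(G)\oplus\mathbb Z^{\kappa(G)} .$$
*If $G$ has no $K_{3,4}$ minor, and in particular if $G$ is planar, then $N_2(G)=0$.*

*Proof.* Fix an edge $e$. Let $Z^0$ be the module of 2-cycles with coefficients in $R_0$. Let $T^0$ be the $R_0$-module generated by the toric cycles and the boundaries of 3-chains with coefficients in $R_0$.

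By Observation 2, the module of all 2-cycles is $Z^0[x_e]$. Toric cycles have coefficients in $R_0$, so $T(G)=T^0[x_e]$. Hence $N(G)=N^0[x_e]$, where $N^0=Z^0/T^0$.

Theta cycles and cycles of weight two also have coefficients in $R_0$. Applying Theorem 10 and taking the coefficient of $x_e^0$ shows that they generate $N^0$ over $R_0$. By Lemma 14, they generate it over $\mathbb Z$. Thus $N^0=N_2(G)\oplus N_\theta$, and
$$N_n(G)=x_e^{n-2}N_2(G)\oplus x_e^{n-3}N_\theta .$$
Lemma 15 now gives the formula. The last assertion follows from Theorem 12, since every $Q_j$ contracts to $K_{3,4}$. ∎

For example, a simple 3-connected graph has $m(u,v)\le2$ for all pairs. Its non-toric quotient is therefore the same for every $n\ge2$.

## 5 Conclusion

We have determined the generators of the second homology of unordered configuration spaces for all graphs and all numbers of robots. Beyond the planar list, four non-planar graphs are necessary and sufficient. The reduction to two robots and the formula for $N_n(G)$ use only the chain complex, and Proposition 5 enters only through the two-robot case. Several questions are not settled by our results.

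1. What is the corresponding explicit list for ordered configuration spaces, where the order of the robots along an edge matters?
2. Can $N_2(G)$ be read off from the separations of order three, as $N_\theta$ is read off from pairs of vertices?
3. What is a complete list of relations among the generators of Theorem 12? For planar graphs, this was asked in [5].
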